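\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\frag}{\mathrm{Frag}}
\newcommand{\aut}{\mathrm{aut}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{nntheorem}{Theorem}

\title{Limiting probabilities of logical properties of\\ random unlabelled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_n$ be drawn uniformly from the isomorphism classes of $n$-vertex graphs in a class $\Gc$. For labelled graphs from an addable minor-closed class, Heinig, M\"uller, Noy and Taraz proved that every monadic second order sentence has a limiting probability, and that the closure of the set of these limits is a finite union of intervals. We prove both statements for unlabelled graphs, in every addable hereditary class with strongly sublinear separators. This covers planar graphs, all proper addable minor-closed classes, and $k$-planar graphs. We give a formula for the number of intervals and show that it is at least two, with equality for forests. We also prove the conjecture of the same authors that in the labelled case there are always at least four intervals.
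\end{abstract}

\section{Introduction}

We study properties of random graphs that can be written in first order (FO) logic, or in monadic second order (MSO) logic, where one may also quantify over sets of vertices. The random graph is chosen uniformly from a class $\Gc$. The class is \emph{addable} if a graph belongs to it exactly when all its components do, and it is closed under adding an edge between two components. Forests and planar graphs are the standard examples. A class is \emph{proper} if it omits some graph.

For labelled graphs the following was proved by Heinig, M\"uller, Noy and Taraz \cite{hmnt}, building on work of McDiarmid \cite{mcd09}.

\begin{nntheorem}
Let $\Gc$ be a proper addable minor-closed class. Every MSO sentence has a limiting probability in the random labelled graph from $\Gc$, and the limit is $0$ or $1$ in the random connected labelled graph. In the first model, the closure of the set of limits is a finite union of at least two intervals.
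\end{nntheorem}

Dawar and Kopczy\'nski \cite{dk} obtained the limit laws for labelled addable classes that are small and smooth. Much less has been published on unlabelled graphs, where the usual double counting is obstructed by automorphisms; see \cite{mcd20}. The closest results we know rely on exact generating functions. Woods \cite{woods} proved an MSO limit law for unlabelled rooted trees, and the small components of unlabelled graphs from subcritical classes are described in \cite{dfkkr,stufler}. These methods do not reach a general addable minor-closed class.

In this paper we settle the unlabelled problem, without assuming closure under minors. We call a class $\Gc$ containing $K_1$ \emph{admissible} if
\begin{itemize}
\item it is addable and closed under induced subgraphs, and
\item there are $\kappa>0$ and $0<\alpha<1$ such that the vertex set of every $n$-vertex graph in $\Gc$ has a partition $A\cup X\cup B$ with $|A|,|B|\le 2n/3$, $|X|\le\kappa n^{1-\alpha}$ and no edge between $A$ and $B$.
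\end{itemize}
Proper addable minor-closed classes are admissible \cite{ast}. So are the $k$-planar graphs, those that can be drawn with at most $k$ crossings per edge \cite{dew}. So are the bipartite, the triangle-free and the chordal members of any admissible class.

Let $g_n$ be the number of unlabelled $n$-vertex graphs in $\Gc$, with $g_0=1$, and let $\rho$ be the radius of convergence of $g(x)=\sum g_nx^n$. Let $G_n$ be uniform among these graphs, and $C_n$ uniform among the connected ones. We write $L_{\rm FO}$ and $L_{\rm MSO}$ for the sets of limiting probabilities of FO and MSO sentences in $G_n$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $\Gc$ be admissible. Then $0<\rho<1$, and there is a least integer $k_0\ge0$ such that
\begin{equation}\label{eq:k0}
\sum_{i\ge1}g_{k_0+i}\,\rho^i\ge1 .
\end{equation}
Moreover:
\begin{enumerate}
\item For every MSO sentence $\phi$, the probability $\pr(C_n\models\phi)$ tends to $0$ or $1$, and $\pr(G_n\models\phi)$ converges.
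\item $\overline{L_{\rm FO}}=\overline{L_{\rm MSO}}$, and this set consists of exactly $\prod_{k<k_0}(g_k+1)$ disjoint closed intervals of equal positive length.
\item $k_0\ge1$, so that $\overline{L_{\rm MSO}}$ has a gap around $1/2$.
\end{enumerate}
\end{theorem}

\paragraph{Remark.}
We follow the strategy that Larrauri, M\"uller and Noy \cite{lmn} used for $G(n,c/n)$, which goes back to \cite{hmnt}. A small random part of the graph, the fragment, decides every sentence. The closure of the set of limits is then the set of subsums of the fragment probabilities, and a criterion of Kakeya locates its gaps. In \cite{lmn} and \cite{hmnt} the law of the fragment comes from a Poisson approximation for labelled graphs. Here we have to derive it by other means.

\medskip
Theorem \ref{th:main} gives two intervals for unlabelled forests (Corollary \ref{cor:examples}). For labelled forests there are four, and it was conjectured in \cite{hmnt} that no proper addable minor-closed class has fewer. We confirm this.

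\begin{theorem}\label{th:four}
For the random labelled graph from a proper addable minor-closed class, the closure of the set of limiting probabilities of MSO sentences consists of at least four disjoint intervals.
\end{theorem}

The paper is organized as follows. Section \ref{sec:prelim} collects tools on series, logic and counting. Theorem \ref{th:main} is proved in Section \ref{sec:main}, and Theorem \ref{th:four} in Section \ref{sec:four}.

\section{Preliminaries}\label{sec:prelim}

We first recall Kakeya's criterion \cite{kakeya}. Note that the set of subsums of a convergent series of non-negative terms is compact, being a continuous image of $\{0,1\}^{\mathbb N}$.

\begin{lemma}\label{lem:kakeya}
Let $p_1\ge p_2\ge\dots\ge0$ be summable, with $p_i\le\sum_{j>i}p_j$ for every $i$. Then the subsums of $\sum p_i$ fill the interval $[0,\sum p_i]$.
\end{lemma}

The next statement is \cite[Theorem 1]{cnw} when $Q=1$. The general case follows from it by \cite[Theorem 2]{bender}.

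\begin{lemma}\label{lem:cnw}
Let $A(x)=\sum_{n\ge1}a_nx^n$ have positive coefficients. Suppose that $A(1)<\infty$, that $a_{n+1}/a_n\to1$, and that $\sum_{k=1}^{n-1}a_ka_{n-k}\sim2A(1)a_n$. If $Q(x)$ has radius of convergence greater than $1$ and $Q(1)\ne0$, then
\[ [x^n]\,Q(x)e^{A(x)}\sim Q(1)e^{A(1)}a_n . \]
\end{lemma}

We write $A\equiv_kB$ if $A$ and $B$ satisfy the same MSO sentences of quantifier rank at most $k$. We use this for graphs and for graphs with a set of marked vertices. The following facts are standard \cite{compton}.

\begin{lemma}\label{lem:logic}
The relation $\equiv_k$ has finitely many classes and is preserved by disjoint unions. For all large $q$, depending only on $k$, the disjoint union of $q$ copies of any structure is $\equiv_k$-equivalent to that of $q+1$ copies.
\end{lemma}

Until the end of Section \ref{sec:main} we fix an admissible class $\Gc$ and count graphs up to isomorphism. We write $|H|$ for the number of vertices of $H$. Let $c_n$ be the number of connected $n$-vertex graphs in $\Gc$, and $r_n$ the number of such graphs with a distinguished root vertex. Their ordinary generating functions are $c(x)$ and $r(x)$. Clearly $1\le c_n\le r_n\le nc_n$.

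Part (2) of the next lemma is a one-sided form of Otter's formula for trees \cite{otter}. We set $r_{n/2}=0$ for odd $n$.

\begin{lemma}\label{lem:bridges}
For all $n\ge1$:
\begin{enumerate}
\item[(1)] $g_n\le r_{n+1}$ and $\sum_{1\le k\le n/2}r_kr_{n-k}\le r_n$;
\item[(2)] $c_n+\sum_{1\le k<n/2}r_kr_{n-k}+\binom{r_{n/2}}{2}\le r_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Joining a new root to one vertex in each component shows that $g_n\le r_{n+1}$. Now take rooted connected graphs $A$ and $B$ with $|A|\le|B|$ and $|A|+|B|=n$. Join their roots by an edge and keep the root of $A$. The new edge is the only bridge at the root that cuts off at least $n/2$ vertices from it. Hence $(A,B)$ can be recovered, which proves (1).

Call a vertex \emph{outer} if it is an end of a bridge and its side of that bridge has fewer than $n/2$ vertices. When $|A|<n/2$, the graph just constructed has an outer root. A connected graph has at most $n-1$ bridges, so it has a vertex that is not outer. It also has at most one bridge with $n/2$ vertices on each side. The ends of such a bridge are not outer, and they lie in different orbits if the two rooted sides are not isomorphic. There are $\binom{r_{n/2}}2$ graphs of this last kind. So at least $c_n+\binom{r_{n/2}}2$ rooted graphs have a root that is not outer, and (2) follows.
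\end{proof}

It is known that small separators give an exponential bound on $g_n$ \cite{bbk}. We also need a lower bound with a controlled error. Put $\beta=\alpha/5$ and $\gamma=1/\rho$.

\begin{lemma}\label{lem:growth}
We have $0<\rho<0.34$ and $r(\rho)\le1$. In particular $c_n\le r_n\le\gamma^n$ and $g_n\le\gamma^{n+1}$. For large $n$,
\[ c_n\ge\gamma^n\exp(-n^{1-\beta}). \]
\end{lemma}

\begin{proof}
A graph with a partition $A\cup X\cup B$ as in the definition is determined by the subgraphs induced on $A\cup X$ and $B\cup X$, with a list of the vertices of $X$ in each. There are at most $n^2$ choices for the two orders. Hence for large $n$ there are $n_1,n_2\in[n/3,3n/4]$ with $n\le n_1+n_2\le n+\kappa n^{1-\alpha}$ and
\begin{equation}\label{eq:rec}
\log g_n\le\log g_{n_1}+\log g_{n_2}+O(n^{1-\alpha}\log n).
\end{equation}
Let $\theta=1-\alpha/2$. Since $n_i\le3n/4$, we have $n_1^\theta+n_2^\theta\ge(4/3)^{\alpha/2}n^\theta$. We claim that there is $m_0$ with the following property.
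\begin{quote}
$(*)$ Let $m\ge m_0$, $K\ge0$ and $D\ge\max(1,K/2)$. If $\log g_k\le Kk-Dk^\theta$ for all $k\in[m,3m]$, then the same holds for all $k\ge m$.
\end{quote}
Indeed, for $n>3m$, induction and \eqref{eq:rec} give
\[ \log g_n\le Kn-Dn^\theta-D\Big(\big((4/3)^{\alpha/2}-1\big)n^\theta-O(n^{1-\alpha}\log n)\Big). \]
The implied constant does not depend on $K$ or $D$, so the large bracket is positive once $m_0$ is large.

Applying $(*)$ with $K$ large and $D=K/2$ shows that $\rho>0$. The sequence $r_n$ is supermultiplicative by Lemma \ref{lem:bridges}(1), and $r_n/n\le g_n\le r_{n+1}$. Hence $r_n^{1/n}$ and $g_n^{1/n}$ both tend to $\gamma$. As $\Gc$ contains all trees, $\rho$ is at most the radius of convergence $0.338\ldots$ for trees \cite{otter}.

Suppose that $r(\rho)>1$. Then $\sum_{k\le j}r_kx^k\ge1$ for some $j$ and some $0<x<\rho$. For $n\ge2j$ we have $r_n\ge\sum_{k\le j}r_kr_{n-k}$, so by induction $r_nx^n$ is bounded away from $0$. This is impossible for $x<\rho$. Thus $r(\rho)\le1$, and the upper bounds follow.

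Now let $D=\max(1,\log\gamma)$. Every interval $[m,3m]$ with $m\ge m_0$ contains some $k$ with $\log g_k\ge k\log\gamma-Dk^\theta$. Otherwise $(*)$ would apply with some $K<\log\gamma$, contradicting $g_n^{1/n}\to\gamma$. Take such a $k$ for $m=\lceil\sqrt n\rceil$, and let $q=\lfloor n/(k+1)\rfloor$. Then $r_n\ge r_{k+1}^{\,q}\ge g_k^{\,q}$, so
\[ \log r_n\ge q(k\log\gamma-Dk^\theta)=n\log\gamma-O(n^{1-\alpha/4}). \]
Since $c_n\ge r_n/n$, the lower bound follows.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

The proof has the following steps.
\begin{itemize}
\item A graph with few vertex orbits contains two large isomorphic parts, so there are exponentially fewer such graphs (Section \ref{sec:orbits}).
\item Almost all connected graphs have many pendant copies of any large fixed graph, at places that can be told apart up to isomorphism (Section \ref{sec:pendant}).
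\item Adding and removing these copies shows that $c_{n+1}/c_n$ converges at a polynomial rate (Section \ref{sec:ratio}). This gives the limit law of the fragment (Section \ref{sec:fragment}).
\item The fragment decides every sentence, so $\overline{L_{\rm FO}}$ and $\overline{L_{\rm MSO}}$ are the set of subsums of its probabilities (Section \ref{sec:subsums}).
\item Kakeya's criterion gives the number of intervals (Sections \ref{sec:intervals} and \ref{sec:gap}).
\end{itemize}

\subsection{Graphs with few orbits are rare}\label{sec:orbits}

By an \emph{orbit} of a graph we mean an orbit of its automorphism group on vertices.

\begin{lemma}\label{lem:orbits}
Fix $0<\eta<1$. For large $n$, at most $\gamma^{5n/6}$ graphs in $\Gc$ have $n$ vertices and fewer than $n^{1-\eta}$ orbits.
\end{lemma}

\begin{proof}
Let $G$ be such a graph and let $s=n^{\eta/2}$. As long as some component has $k>s$ vertices, delete a separator from it, and charge $\kappa k^{-\alpha}$ to each of its vertices. The successive charges of one vertex grow at least geometrically and are at most $\kappa s^{-\alpha}$. So the set $X$ of deleted vertices has size $O(ns^{-\alpha})$, and every component of $G-X$ has at most $s$ vertices.

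Choose an automorphism $\sigma$ of $G$ uniformly at random. Independently, colour each component of $G-X$ red or blue by a fair coin. The vertices of $X$ get no colour. Let
\[ A=\{v: v\text{ is red and }\sigma v\text{ is blue}\}. \]
If $v\notin X$ lies in the orbit $O$, then $\sigma v$ is uniform on $O$, and so lies in the component of $v$ with probability at most $s/|O|$. These probabilities add up to at most $sn^{1-\eta}=o(n)$. Therefore
\[ \ex|A|\ge\tfrac14\big(n-2|X|-o(n)\big), \]
and we may fix an outcome with $|A|\ge n/5$.

Let $Z$ be the set of vertices outside $A$ with a neighbour in $A$. Suppose $w$ is adjacent to $v\in A$ and neither $w$ nor $\sigma w$ is in $X$. Then $w$ is red and $\sigma w$ is blue, so $w\in A$. Hence $Z\subseteq X\cup\sigma^{-1}X$ and $|Z|\le2|X|$.

The set $A$ is red and $\sigma A$ is blue, so they are disjoint and no edge joins them. Thus $G$ is obtained from $G-A-\sigma A$ by gluing on two copies of $G[A\cup Z]$, one along $Z$ and one along $\sigma Z$. For $|A|=k$ and $|Z|=z$, the number of graphs that arise in this way is at most
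\[ g_{k+z}\,g_{n-2k}\,n^{3z}\le\gamma^{n-k+z+2}\,n^{3z}. \]
Summing over $k\ge n/5$ and $z=O(n^{1-\alpha\eta/2})$ gives $\gamma^{4n/5+o(n)}$.
\end{proof}

\subsection{Almost all connected graphs have many pendant copies}\label{sec:pendant}

Choose $\ell_0$ so that $(e\ell)^{1/\ell}\le\gamma^{1/12}$ for all $\ell\ge\ell_0$. Fix a rooted connected graph $U\in\Gc$ with $\ell\ge\ell_0$ vertices. A \emph{pendant copy} of $U$ is an induced copy of $U$ joined to the rest of the graph by a single edge, which is incident with the root of the copy.

Let $G\in\Gc$ be connected with $n>2\ell$ vertices. Two distinct pendant copies of $U$ in $G$ are disjoint and non-adjacent. To see this, note that their bridges are different since $n\ne2\ell$, and so cut $G$ into three parts arranged in a path. The two copies cannot be nested, because they have the same order, and they cannot cover $G$. So they are the two end parts.

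Deleting all pendant copies leaves a connected graph $S\in\Gc$, the \emph{skeleton} of $G$. Let $f(v)$ be the number of copies attached at $v\in V(S)$. The pair $(S,f)$ satisfies
\begin{equation}\label{eq:reduced}
\text{every pendant copy of $U$ in $S$ contains a vertex where $f>0$.}
\end{equation}
Conversely, let $S\in\Gc$ be connected, let $f$ satisfy \eqref{eq:reduced}, and suppose $|S|+\ell\sum_vf(v)=n>2\ell$. Attaching $f(v)$ copies of $U$ at each $v$ gives a graph in $\Gc$. Any further pendant copy would be disjoint from and non-adjacent to the attached ones, contradicting \eqref{eq:reduced}. So connected $n$-vertex graphs correspond bijectively to such pairs $(S,f)$, with $f$ taken up to automorphisms of $S$. Condition \eqref{eq:reduced} is preserved when the support of $f$ is kept or enlarged.

For an orbit $O$ of $S$, list the values of $f$ on $O$ as $f_1\ge f_2\ge\cdots$, with $f_2=0$ if $|O|=1$. We call $O$ \emph{active} if $f_1>f_2$. Its \emph{surplus} is then $f_1-f_2-1$, and its \emph{top} is the unique vertex of $O$ where $f=f_1$. The surplus of $G$ is the sum of the surpluses of the active orbits. Automorphisms of $S$ do not change which orbits are active or what their surpluses are.

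The next lemma is an unlabelled substitute for the pendant appearances theorem of McDiarmid, Steger and Welsh \cite{msw}.

\begin{lemma}\label{lem:surplus}
Fix $0<\eta<1$. For large $n$, at most $\gamma^n\exp(-n^{1-\eta})$ connected $n$-vertex graphs in $\Gc$ have surplus less than $n^{1-\eta}$.
\end{lemma}

\begin{proof}
Let $t=\lceil n^{1-\eta/2}\rceil$ and $J=\lceil n^{1-\eta}\rceil$. We first count the graphs whose skeleton has fewer than $t$ orbits. For each order $k\le n$ there are at most $\gamma^{5n/6}$ such skeletons. This follows from Lemma \ref{lem:growth} if $k<n/2$, and from Lemma \ref{lem:orbits} with $\eta/3$ if $k\ge n/2$. Given the skeleton, $f$ has sum $j=(n-k)/\ell\le n/\ell$, so the number of choices for $f$ is at most
\[ \binom{k+j-1}{j}\le\binom nj\le(e\ell)^{n/\ell}\le\gamma^{n/12}. \]
This accounts for at most $n\gamma^{11n/12}$ graphs.

Let $N$ be the number of graphs with surplus less than $J$ whose skeleton has at least $t$ orbits. In such a graph choose $J$ orbits of the skeleton. In each of them add two copies of $U$ at a vertex where $f$ is largest. The new graph has $n+2\ell J$ vertices and the same skeleton. Each chosen orbit is now active with positive surplus, and the total surplus is less than $3J$. So the new graph has fewer than $3J$ orbits of positive surplus. If we are told which of them were chosen, we recover the old graph by removing two copies from the top of each. Hence
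\[ N\,(t/J)^J\le N\binom tJ\le2^{3J}c_{n+2\ell J}\le\gamma^n\big(8\gamma^{2\ell}\big)^J . \]
Since $t/J\to\infty$, we get $N\le\gamma^ne^{-2J}$ for large $n$. Adding the two bounds proves the lemma.
\end{proof}

Put $\delta=\beta/4$. Lemma \ref{lem:surplus} with $\eta=\delta$, together with the lower bound in Lemma \ref{lem:growth}, gives
\begin{equation}\label{eq:whp}
\pr\big(C_n\text{ has surplus less than }n^{1-\delta}\big)=O(1/n).
\end{equation}

\subsection{The ratio $c_{n+1}/c_n$ converges}\label{sec:ratio}

The probability that $G_n$ has an isolated vertex is $g_{n-1}/g_n$, so any proof of a convergence law has to control ratios of this kind. For labelled graphs this was done in \cite{bcr,mcd09}. We adapt Kesten's ratio argument for self-avoiding walks \cite{kesten}.

\begin{lemma}\label{lem:ratio}
We have $c_{n+1}/c_n=\gamma\,(1+O(n^{-\delta}))$.
\end{lemma}

\begin{proof}
Let $U$ be as above. The \emph{base} of a pair $(S,f)$ is the pair obtained by lowering $f$ at the top of each active orbit by the surplus of that orbit. It has the same support and the same active orbits as $(S,f)$. Fix a base with $m\ge1$ active orbits. Up to isomorphism, the pairs with this base correspond bijectively to the assignments of non-negative surpluses to these orbits. So the number of them with total surplus $j$ is $w_j=\binom{j+m-1}{j}$, and
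\[ \frac{w_{j+1}^2}{w_jw_{j+2}}=\frac{(j+m)(j+2)}{(j+1)(j+m+1)}\le1+\frac1{j+1}. \]

Consider the connected graphs on $n+\ell$ vertices with surplus at least $n^{1-\delta}$, and group them by their base. A group with surplus $j+1$ has $w_{j+1}$ members. The same base yields $w_j$ graphs on $n$ vertices and $w_{j+2}$ graphs on $n+2\ell$ vertices, and different bases yield different graphs. Summing over the groups and using \eqref{eq:whp} and the Cauchy--Schwarz inequality, we obtain
\[ \big(1-O(1/n)\big)c_{n+\ell}\le\sum w_{j+1}\le\sqrt{1+n^{\delta-1}}\,\sum\sqrt{w_jw_{j+2}}\le\sqrt{(1+n^{\delta-1})\,c_nc_{n+2\ell}} . \]
Write $u_n=\log(c_n\rho^n)$ and $d_n=u_{n+\ell}-u_n$. We have shown that
\begin{equation}\label{eq:convex}
d_{n+\ell}\ge d_n-O(n^{\delta-1}),
\end{equation}
and Lemma \ref{lem:growth} says that $-n^{1-\beta}\le u_n\le0$ for large $n$. Let $L=\lfloor n^{1-\beta/2}\rfloor$. Iterating \eqref{eq:convex} forwards and backwards from $n$ gives
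\begin{align*}
n^{1-\beta}&\ge u_{n+L\ell}-u_n=\sum_{i=0}^{L-1}d_{n+i\ell}\ge Ld_n-O(L^2n^{\delta-1}),\\
-n^{1-\beta}&\le u_n-u_{n-L\ell}=\sum_{i=1}^{L}d_{n-i\ell}\le Ld_n+O(L^2n^{\delta-1}).
\end{align*}
Hence $|d_n|=O(n^{-\beta/2}+n^{\delta-\beta/2})=O(n^{-\delta})$.

Taking $U$ to be a path, this holds for both $\ell=\ell_0$ and $\ell=\ell_0+1$. Therefore
\[ u_{n+1}-u_n=(u_{n+\ell_0+1}-u_n)-(u_{n+1+\ell_0}-u_{n+1})=O(n^{-\delta}).\qedhere \]
\end{proof}

\subsection{Asymptotic distribution of the fragment}\label{sec:fragment}

The \emph{fragment} $\frag_n$ is the graph obtained from $G_n$ by deleting a largest component, with ties broken arbitrarily. It may be empty.

\begin{lemma}\label{lem:fragment}
We have $g(\rho)<\infty$, and for every $H\in\Gc$,
\[ \lim_{n\to\infty}\pr(\frag_n\simeq H)=p_H:=\frac{\rho^{|H|}}{g(\rho)} . \]
In particular $\sum_Hp_H=1$.
\end{lemma}

\begin{proof}
We check the hypotheses of Lemma \ref{lem:cnw} for $a_n=c_n\rho^n$. We have $\sum a_n=c(\rho)\le r(\rho)\le1$, and $a_{n+1}/a_n\to1$ by Lemma \ref{lem:ratio}. The same lemma shows that $a_{n-k}=O(a_n)$ uniformly for $k\le n^\delta$. By dominated convergence,
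\[ \sum_{k\le n^\delta}a_ka_{n-k}\sim c(\rho)\,a_n . \]
For the remaining terms let $\eta=\delta/4$. A connected graph has as many rootings as orbits, so Lemmas \ref{lem:growth} and \ref{lem:orbits} give $r_k\ge\frac12k^{1-\eta}c_k$ for large $k$. By Lemma \ref{lem:bridges}(1),
\[ \tfrac14\,n^{\delta(1-\eta)}(n/2)^{1-\eta}\sum_{n^\delta<k\le n/2}c_kc_{n-k}\le\sum_{k\le n/2}r_kr_{n-k}\le r_n\le nc_n . \]
As $\delta(1-\eta)>\eta$, it follows that $\sum_{n^\delta<k\le n/2}a_ka_{n-k}=o(a_n)$. By symmetry, $\sum_{k=1}^{n-1}a_ka_{n-k}\sim2c(\rho)a_n$.

A graph in $\Gc$ is an arbitrary multiset of connected graphs in $\Gc$, so
\begin{equation}\label{eq:mset}
g(x)=\exp\sum_{i\ge1}\frac{c(x^i)}{i}.
\end{equation}
Thus $g(\rho x)=Q(x)e^{c(\rho x)}$, where $Q(x)=\exp\sum_{i\ge2}c(\rho^ix^i)/i$ converges for $|x|<\rho^{-1/2}$. Hence $g(\rho)<\infty$, and Lemma \ref{lem:cnw} gives $g_n\sim g(\rho)c_n$.

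For $n>2|H|$, exactly $c_{n-|H|}$ graphs have fragment $H$. By Lemma \ref{lem:ratio}, $c_{n-|H|}/g_n\to\rho^{|H|}/g(\rho)$.
\end{proof}

\subsection{The limiting probabilities are subsums}\label{sec:subsums}

The idea of the next lemma is due to McColm \cite{mccolm} for trees, and was extended in \cite{hmnt,dk}.

\begin{lemma}\label{lem:universal}
For every $k$ there is a rooted connected $U\in\Gc$ with $|U|\ge\ell_0$ such that every connected $G\in\Gc$ with a pendant copy of $U$ satisfies $G\equiv_kU$ as unrooted graphs.
\end{lemma}

\begin{proof}
Regard the root of a graph as a marked vertex. For a graph $D$ with marked vertices, let $D^+$ be obtained by adding a new vertex adjacent to exactly the marked ones. If $D\equiv_kD'$ then $D^+\equiv_kD'^+$, since in the Ehrenfeucht--Fra\"iss\'e game Duplicator can match the two new vertices.

Let $B_1,\dots,B_t$ represent the $\equiv_k$-classes of rooted connected graphs in $\Gc$. Let $D$ consist of $q\ge\ell_0$ disjoint copies of each $B_i$, with $q$ as in Lemma \ref{lem:logic}. Let $U=D^+$, rooted at the new vertex. Then $U\in\Gc$ by addability. If $G$ has a pendant copy of $U$, then $G=(D\sqcup B)^+$, where $B\in\Gc$ is the rest of $G$ rooted at its end of the bridge. Since $B\equiv_kB_i$ for some $i$, Lemma \ref{lem:logic} gives $D\sqcup B\equiv_kD$. Hence $G\equiv_kU$.
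\end{proof}

Define the set of subsums
\[ \Sigma=\Big\{\sum_{H\in\Tc}p_H:\ \Tc\text{ a set of unlabelled graphs in }\Gc\Big\}. \]

\begin{theorem}\label{th:subsums}
Part 1 of Theorem \ref{th:main} holds, and $\overline{L_{\rm FO}}=\overline{L_{\rm MSO}}=\Sigma$.
\end{theorem}

\begin{proof}
Let $\phi$ have quantifier rank $k$, and take $U$ from Lemma \ref{lem:universal}. A graph with positive surplus has a pendant copy of $U$, so $\pr(C_n\equiv_kU)\to1$ by \eqref{eq:whp}. This proves the zero-one law for $C_n$.

Given $\frag_n\simeq H$ and $n>2|H|$, the largest component of $G_n$ is distributed as $C_{n-|H|}$. So with conditional probability tending to $1$ we have $G_n\equiv_kU\sqcup H$. Since $\sum p_H=1$, the fragment converges in total variation, and
\[ \lim_{n\to\infty}\pr(G_n\models\phi)=\sum_{H:\ U\sqcup H\,\models\,\phi}p_H . \]
This proves the convergence law. As $\Sigma$ is closed, it also shows that $\overline{L_{\rm FO}}\subseteq\overline{L_{\rm MSO}}\subseteq\Sigma$.

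Conversely, fix $\Tc$ and an integer $K$. There is an FO sentence $\psi$ stating that the union of the components of order at most $K$ is isomorphic to a member of $\Tc$ of order at most $K$. If $|\frag_n|\le K$ and $n>2K$, then $\psi$ holds exactly when $\frag_n\in\Tc$. So the limiting probability of $\psi$ differs from $\sum_{H\in\Tc}p_H$ by at most $\sum_{|H|>K}p_H$. Letting $K\to\infty$ gives $\Sigma\subseteq\overline{L_{\rm FO}}$.
\end{proof}

\subsection{The number of intervals}\label{sec:intervals}

The set $g(\rho)\Sigma$ is the set of subsums of the series in which the term $\rho^k$ appears $g_k$ times, for $k=0,1,2,\dots$. Adding an isolated vertex shows that $g_k$ is non-decreasing, and $g_k\to\infty$. So $\sum_{i\ge1}g_{k+i}\rho^i$ is non-decreasing in $k$ and unbounded. Hence $k_0$ exists, and
\begin{equation}\label{eq:kak}
\rho^k\le\sum_{j>k}g_j\rho^j\quad\text{if and only if}\quad k\ge k_0 .
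\end{equation}
By Lemma \ref{lem:kakeya}, the subsums of the terms with $k\ge k_0$ fill $[0,T]$, where $T=\sum_{k\ge k_0}g_k\rho^k$. Therefore $g(\rho)\Sigma$ is the union of the intervals
\[ \sum_{k<k_0}x_k\rho^k+[0,T],\qquad x_k\in\{0,1,\dots,g_k\}. \]
Suppose that two vectors $x$ and $x'$ first differ at position $k$, with $x_k<x'_k$. By \eqref{eq:kak}, every point of the interval of $x$ is at most
\[ \sum_{i\le k}x_i\rho^i+\sum_{j>k}g_j\rho^j<\sum_{i\le k}x'_i\rho^i, \]
and so lies strictly to the left of the interval of $x'$. The intervals are thus disjoint, which proves part 2 of Theorem \ref{th:main}.

\subsection{At least one gap}\label{sec:gap}

By \eqref{eq:k0}, we have $k_0\ge1$ exactly when $g(\rho)<2$. Multiplying Lemma \ref{lem:bridges}(2) by $\rho^n$ and summing over $n$ gives
\[ c(\rho)\le r(\rho)-\tfrac12r(\rho)^2+\tfrac12r(\rho^2)\le\tfrac12+\tfrac12r(\rho^2). \]
Since $r_1=r_2=1$ and $r(\rho)\le1$, for $i\ge2$ we have
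\[ c(\rho^i)\le r(\rho^i)\le\rho^i+\rho^{2i}+\rho^{3(i-1)} . \]
With $\rho<0.34$ this yields $r(\rho^2)<0.169$, and $r(\rho^i)\le1.08\rho^i$ for $i\ge3$. By \eqref{eq:mset},
\[ \log g(\rho)\le\frac12+r(\rho^2)+\frac{1.08\,\rho^3}{3(1-\rho)}<0.5+0.169+0.022<\log2 . \]
So the empty fragment has probability $1/g(\rho)>1/2$, and $\Sigma$ misses the open interval between $1-1/g(\rho)$ and $1/g(\rho)$. This completes the proof of Theorem \ref{th:main}.

\begin{corollary}\label{cor:examples}
The set $\overline{L_{\rm MSO}}$ consists of exactly two intervals for unlabelled forests, and of at most $60$ for unlabelled planar graphs.
\end{corollary}

\begin{proof}
For forests $\rho=0.338\ldots>1/3$, $g_2=2$ and $g_3=3$. So $g_2\rho+g_3\rho^2>1$ and $k_0=1$. For planar graphs $g_0,\dots,g_5$ are $1,1,2,4,11,33$, and $\rho>1/31$ by \cite{bghps}. So $g_5\rho>1$ and $k_0\le4$, which gives at most $2\cdot2\cdot3\cdot5$ intervals.
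\end{proof}

\section{Proof of Theorem \ref{th:four}}\label{sec:four}

In this section $\Gc$ is a proper addable minor-closed class of labelled graphs. Let $C(x)$ be the exponential generating function of its connected graphs, let $G(x)=e^{C(x)}$, and let $\rho$ now denote their radius of convergence. It is known that $0<\rho\le1/e$ and $G(\rho)<\infty$ \cite{mcd09}. By \cite{hmnt}, the closure of the set of limiting probabilities is a finite union of intervals, and it equals the set of subsums of
\[ \sum_H\frac{\rho^{|H|}}{\aut(H)\,G(\rho)}=1 . \]
Here $H$ runs over the unlabelled graphs in $\Gc$, including the empty one, and $\aut(H)$ is the number of automorphisms of $H$.

\subsection{A bound on $G(\rho)$}

\begin{lemma}\label{lem:labelled}
We have $G(\rho)<1+2\rho$.
\end{lemma}

\begin{proof}
The excluded minors of $\Gc$ are $2$-connected \cite{mcd09}, so a graph is in $\Gc$ exactly when its blocks are. Let $B(y)=\sum_{k\ge2}b_ky^k$ be the exponential generating function of the blocks in $\Gc$, including $K_2$. With $y=xC'(x)$, the block decomposition gives \cite[Section 4.2]{bll}
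\[ y=xe^{B'(y)},\qquad C(x)=y-yB'(y)+B(y). \]
All three series $C$, $y$ and $B$ have non-negative coefficients, so these identities hold for $0<x<\rho$ and may be differentiated there. The first gives $y'(1-yB''(y))=y/x>0$, and so $yB''(y)<1$.

Put $u=B'(y)$. Since $B$ has no terms of degree less than $2$, we have $u\le yB''(y)<1$ and $B(y)\le yu/2$. The function $e^u(1-u/2)$ is increasing on $[0,1]$, and therefore
\[ C(x)\le y(1-u/2)=x\,e^u(1-u/2)\le ex/2 . \]
Letting $x\to\rho$ gives $G(\rho)\le e^{e\rho/2}$. By convexity on $[0,1/e]$, this is at most $1+e(\sqrt e-1)\rho$, and $e(\sqrt e-1)<1.77$.
\end{proof}

\subsection{At least three gaps}

The empty graph and $K_1$ contribute the terms $p_1=1/G(\rho)$ and $p_2=\rho/G(\rho)$. Let $t=1-p_1-p_2$ be the sum of all other terms. Lemma \ref{lem:labelled} gives $t<p_2$. It also gives $G(\rho)<1+2/e<2$, that is, $p_2+t<p_1$. Every subsum lies in one of the intervals
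\[ [0,t],\qquad[p_2,\,p_2+t],\qquad[p_1,\,p_1+t],\qquad[p_1+p_2,\,1]. \]
These are pairwise disjoint by the two inequalities, and the left end of each is a subsum. This proves Theorem \ref{th:four}.

\section{Concluding remarks}

For unlabelled planar graphs, Theorem \ref{th:main} and Corollary \ref{cor:examples} leave four possibilities for the number of intervals: $2$, $4$, $12$ or $60$. We expect $60$, to be compared with $108$ in the labelled case \cite{hmnt}, but we have not proved it. The missing step is the inequality $\sum_{j\ge4}g_j\rho^j<\rho^3$, which requires an explicit bound on the tail of $g(x)$ at its singularity.

Separators were used only in Lemmas \ref{lem:growth} and \ref{lem:orbits}. It would be interesting to know whether Theorem \ref{th:main} holds for every addable hereditary class in which $g_n$ grows at most exponentially.

\end{document}
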